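\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\LL}{\left(\mathcal{L}_{p,q}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal $L^p$ Liouville theorems]{Optimal $L^p$ Liouville theorems\\ on Riemannian manifolds with\\ a Ricci lower bound at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which radial lower bounds on the Ricci curvature force non-negative subharmonic functions in $L^p$, $0<p\leq1$, to be constant. The answer is a necessary and sufficient integral test, valid for every continuous bound if $p=1$ and for every monotone bound if $p<1$. In particular, the best constant in the theorem of Li and Schoen for $\ricc\geq-\delta r^{-2}$ is $\delta=n/(n-1)$. We also compute the best constant for each fixed $p$, and we show that the quadratic bound in the $L^1$ theorem of Li is needed only in the mean. The results hold for all operators of $q$-Laplace type with measurable coefficients.
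\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $n\geq2$. The $L^p$ Liouville problem asks whether
$$
\Delta u\geq0,\qquad u\geq0,\qquad \int_M u^p\,dV<\infty
$$
force $u$ to be constant. Yau \cite{yau} proved that they always do if $p>1$ (see \cite{bfp,pvv} for recent extensions). For $0<p\leq1$ there are counterexamples \cite{chung,ls}, and the geometry at infinity matters. Let $r$ be the distance from a fixed point. Li and Schoen \cite{ls} found a constant $\delta(n)>0$ such that the answer is positive for all $0<p<1$ if
\begin{equation}\label{eq-ls}
\ricc\geq-\delta(n)\,r^{-2}\qquad\text{for large } r,
\end{equation}
and Li \cite{li} proved that it is positive for $p=1$ if
\begin{equation}\label{eq-li}
\ricc\geq-C\,(1+r^2).
\end{equation}
The examples in \cite{ls} show that the two powers of $r$ cannot be increased. A version of \eqref{eq-ls} for weighted manifolds, again with an unspecified small constant, is given in \cite{ww}.

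These results identify the order of the critical curvature, but not the threshold itself. To our knowledge, neither the best constant in \eqref{eq-ls} nor its dependence on $p$ has been determined. For $p=1$, the Laplacian cut-off functions of \cite{bs,irv} give another approach, which allows some logarithmic factors in \eqref{eq-li}, but only for regular curvature profiles. For the $q$-Laplacian, Holopainen \cite{hol} extended Yau's theorem to $p>q-1$; see also \cite{rs,prs}. The proof in \cite{li} rests on the heat semigroup, so it says nothing about the borderline exponent $p=q-1$ when $q\neq2$. In this paper we find the exact threshold for all $0<p\leq q-1$.

Fix $q>1$. An {\em operator of type $q$} is a fibre-preserving Borel map $\cA:TM\to TM$ such that, for some $\Lambda\geq1$,
\begin{equation}\label{eq-A}
\langle\cA(\xi),\xi\rangle\geq\Lambda^{-1}|\xi|^q,\qquad|\cA(\xi)|\leq\Lambda|\xi|^{q-1}.
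\end{equation}
A {\em subsolution} is a function $u\in W^{1,q}_{\rm loc}(M)$ with $\operatorname{div}\cA(\nabla u)\geq0$ weakly. The choice $\cA(\xi)=|\xi|^{q-2}\xi$ gives the $q$-subharmonic functions, and for $q=2$ the subharmonic ones. We say that $M$ has the property $\LL$ if, for every operator of type $q$, every non-negative subsolution in $L^p(M)$ is constant. This property is unaffected by bi-Lipschitz changes of the metric. It implies that $q$-harmonic functions in $L^p(M)$ are constant, as one sees by taking positive and negative parts.

From now on $r:=\operatorname{dist}(\cdot,K)$, where $K\subset M$ is a non-empty compact set, for instance a point. Given a continuous function $k:[0,\infty)\to[0,\infty)$, we consider the condition
\begin{equation}\label{eq-R}
\ricc\geq-(n-1)\,k(r)\qquad\text{outside some compact set.}
\end{equation}
Let $\psi$ be the unique positive non-increasing solution of $\psi''=k\psi$ with $\psi(0)=1$, and define
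$$
\cI:=\int_0^\infty\left(\int_0^t\psi(s)^{-\frac{n-1}{q-1}}\,ds\right)^p\psi(t)^{n-1}\,dt .
$$
We also need the length scale
\begin{equation}\label{eq-ell}
\ell_k(t):=\max\left\{s\in(0,t/2]\,:\,s\int_{t-s}^{t+s}k\leq1\right\},\qquad t>0 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{teo1}
Let $n\geq2$, $q>1$, $0<p\leq q-1$, and let $k\geq0$ be continuous. If $p<q-1$, assume that $k$ is monotone.
\begin{itemize}
\item[(i)] If $\cI=\infty$, every complete $n$-manifold satisfying \eqref{eq-R} has the property $\LL$.
\item[(ii)] If $\cI<\infty$, there is a complete metric on $\RR^n$ that satisfies \eqref{eq-R}, with $K$ a point, and carries a non-constant, non-negative $q$-subharmonic function in $L^p$. There is also a complete metric on $\RR\times\Sph^{n-1}$ that satisfies \eqref{eq-R} and carries a non-constant $q$-harmonic function in $L^p$.
\item[(iii)] If $p=q-1$, then $\cI=\infty$ if and only if $\int_1^\infty\ell_k(t)^{q-1}\,dt=\infty$.
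\end{itemize}
\end{theorem}

Thus the worst case is the cusp $dt^2+\psi(t)^2g_{\Sph^{n-1}}$, on which $\cI$ is, up to a constant, the integral of the $p$-th power of the radial $q$-harmonic function. By (iii), at the borderline exponent only local averages of $k$ matter.

The same method gives a criterion that involves no radial structure.

\begin{theorem}\label{teo2}
Let $q>1$, $0<p\leq q-1$ and $\alpha:=p/(q-1)$. Let $\ell:M\to(0,\infty)$ be a $1$-Lipschitz function such that $\ricc\geq-\kappa\,\ell^{-2}$ for some constant $\kappa\geq0$, and set
$$
\rho(x):=\ell(x)^{q\alpha-1}\,\vol\big(B(x,\ell(x)/2)\big)^{1-\alpha}.
$$
If the conformal metric $\rho^2g$ is complete, then $M$ has the property $\LL$.
\end{theorem}

\begin{rem}
Every complete manifold carries such a function $\ell$, for example the supremum of those $s\leq1+r(x)$ for which $\ricc\geq-s^{-2}$ on $B(x,s)$. For $p=1$ and $q=2$, the hypothesis just says that $\int_\gamma\ell\,ds=\infty$ along every divergent curve $\gamma$.
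\end{rem}

For the Laplacian, Theorem \ref{teo1} gives the optimal forms of \eqref{eq-ls} and \eqref{eq-li}.

\begin{cor}\label{cor}
Let $r$ be the distance from a point.
\begin{itemize}
\item[(a)] Let $0<p<1$. If $\ricc\geq-\delta r^{-2}$ for large $r$, with
$$
\delta\leq\delta(n,p):=\frac{(1+p)\big(n-(n-2)p\big)}{(n-1)(1-p)^2},
$$
then every non-negative subharmonic function in $L^p(M)$ is constant. This is false for every $\delta>\delta(n,p)$. In particular, the best constant in \eqref{eq-ls} is $n/(n-1)$.
\item[(b)] Let $k$ be non-decreasing. Then \eqref{eq-R} forces every non-negative subharmonic function in $L^1(M)$ to be constant if and only if
$$
\int_0^\infty\frac{dt}{\sqrt{1+k(t)}}=\infty .
$$
\item[(c)] For an arbitrary continuous $k\geq0$, condition \eqref{eq-R} forces every non-negative subharmonic function in $L^1(M)$ to be constant whenever
$$
\liminf_{T\to\infty}\frac1{T^3}\int_0^Tk(t)\,dt<\infty .
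$$
\end{itemize}
\end{cor}

\begin{rem}\label{rem-q}
For general $q$, the best constant in {\rm(a)} is $m+m^2/(n-1)$, where $m=(1+p)(q-1)/(q-1-p)$. The test in {\rm(b)}, for $p=q-1$, becomes $\int_0^\infty(1+k)^{-(q-1)/2}\,dt=\infty$. The constant $n/(n-1)$ is also the threshold for infinite volume found by Cheeger, Gromov and Taylor \cite{cgt}. The integral in {\rm(b)} is the one that appears in Hsu's criterion for stochastic completeness and the Feller property \cite{hsu}.
\end{rem}

The proofs rest on the fact that a non-constant subsolution sends a fixed amount of flux across every large level set of an exhaustion function. A local mean value inequality converts this flux into $L^p$ mass, and concavity of $x\mapsto x^\alpha$ shows that spreading the flux over many balls does not reduce the mass. Flux identities on level sets, combined with estimates at the local curvature scale, have been used for Green's functions in \cite{ms,cmp}. Completeness of an auxiliary conformal metric is used as a hypothesis in \cite{lw}.

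Section \ref{sec-prel} fixes the notation and recalls the classical tools. Section \ref{sec-loc} contains the local estimates, including a Sobolev inequality under an averaged radial curvature bound. Section \ref{sec-est} contains the flux and volume estimates. In Section \ref{sec-proofs} we prove Theorem \ref{teo1}(i) and Theorem \ref{teo2}. In Section \ref{sec-ex} we construct the examples, complete the proof of Theorem \ref{teo1}, and prove Corollary \ref{cor}.

We do not know whether the monotonicity of $k$ can be dropped from Theorem \ref{teo1}(i) when $p<q-1$. Part (ii) does not use it.

\section{Preliminaries}\label{sec-prel}

Throughout the paper
$$
\alpha:=\frac{p}{q-1}\in(0,1],\qquad\mu:=\frac{n-1}{q-1}.
$$
The letters $c$ and $C$ denote positive constants that do not depend on the point or level under consideration. If $B=B(x,s)$, we write $\sigma B:=B(x,\sigma s)$. Under \eqref{eq-R}, we fix $r_0\geq1$ such that the curvature bound holds on $\{r\geq r_0\}$.

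The following local inequalities are classical. The first is the Bishop--Gromov inequality. The second follows from it and from Buser's Poincar\'e inequality \cite{bus} on balls near $x$; see \cite{msc} and \cite[Chapters 3 and 5]{sc}.

\begin{lemma}\label{lem-cl}
For every $d\geq2$ there is $c_d\geq1$ with the following property. Let $X$ be a complete $d$-manifold with $\ricc\geq-\kappa s^{-2}$ on $B(x,c_ds)$, and let $B=B(x,s)$. Then, with $C=C(d,\kappa)$,
$$
\vol(B)\leq C\sigma^{-d}\,\vol(\sigma B)\qquad\text{for }0<\sigma\leq1,
$$
and every Lipschitz function $v$ with compact support in $B$ satisfies
$$
\|v\|_{L^{d/(d-1)}}\leq C\,\vol(B)^{-1/d}\int_B\big(s|\nabla v|+|v|\big)\,dV .
$$
\end{lemma}

Let $\lambda:M\to(0,\infty)$ have Lipschitz constant at most $1/100$, and put
$$
B_x:=B(x,\lambda(x)),\qquad V(x):=\vol(B_x),\qquad\rho_\lambda:=\lambda^{q\alpha-1}V^{1-\alpha}.
$$
We call $\lambda$ an {\em admissible scale} if there are $C_0$, $N>1$ and a compact set $E$ such that, for all $x\notin E$,
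\begin{equation}\label{eq-D}
\vol(10B_x)\leq C_0\,\vol\left(\tfrac14B_x\right)
\end{equation}
and
\begin{equation}\label{eq-S}
\|v\|_{L^{N/(N-1)}}\leq C_0\,V(x)^{-1/N}\int_M\big(\lambda(x)|\nabla v|+|v|\big)\,dV
\end{equation}
for every Lipschitz function $v$ with compact support in $4B_x$.

We next collect some facts about $\psi$. Let $Y''=kY$ with $Y(0)=Y'(0)=1$. Then $Y\geq1+t$, and $Y(t)\int_t^\infty Y^{-2}$ is a positive solution of the same equation. It is non-increasing, because $Y'(t)\int_t^\infty Y^{-2}\leq\int_t^\infty Y'Y^{-2}=1/Y(t)$. Since $Y$ is unbounded, every bounded solution is a multiple of this one. Hence $\psi$ exists and is unique. Taylor's formula at $b$ and the inequality $\psi'\leq0$ give
\begin{equation}\label{eq-tay}
\psi(a)\geq\psi(b)\left(1+\int_a^b(s-a)k(s)\,ds\right),\qquad0\leq a<b .
\end{equation}
For $\nu>0$ define
$$
H_\nu(t):=\int_0^t\left(\frac{\psi(t)}{\psi(s)}\right)^\nu ds\leq t .
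$$
With this notation,
\begin{equation}\label{eq-I}
\cI=\int_0^\infty H_\mu(t)^p\,\psi(t)^{(n-1)(1-\alpha)}\,dt .
\end{equation}

The function $\ell_k$ is a variant of Otelbaev's average from Sturm--Liouville theory \cite{mo}. If $s$ belongs to the set in \eqref{eq-ell} for $t$, and $|t-t'|<s$, then $s-|t-t'|$ belongs to the set for $t'$. Hence $\ell_k$ is $1$-Lipschitz. Moreover,
\begin{equation}\label{eq-eq}
\ell_k(t)\int_{t-\ell_k(t)}^{t+\ell_k(t)}k=1\qquad\text{whenever }\ell_k(t)<t/2 .
\end{equation}

\section{Local estimates for subsolutions}\label{sec-loc}

\subsection{Sobolev inequality under an averaged bound}

The function $k$ may be much larger than $\ell_k^{-2}$ on short intervals, so Lemma \ref{lem-cl} cannot be applied directly at the scale $\ell_k$. We first remove the negative curvature by a bounded conformal change. This device is used by Carron, Mondello and Tewodrose \cite{cmt} under a Kato condition. Here a radial barrier takes the place of that condition. The passage to a warped product is taken from Lott \cite{lott}.

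\begin{lemma}\label{lem-adm}
Assume \eqref{eq-R}, with $k\geq0$ continuous, and let $\theta:=(1000\,n^2c_{2n})^{-1}$. Then
$$
\lambda(x):=\theta\,\ell_k\big(\max\{r(x),1\}\big)
$$
is an admissible scale.
\end{lemma}

\begin{proof}
The Lipschitz constant of $\lambda$ is at most $\theta$. Fix $x$ with $R:=r(x)\geq2r_0$, and put $L:=\ell_k(R)$ and $s:=L/(16n^2)$. Then $R-L\geq r_0$ and $\int_{R-L}^{R+L}k\leq1/L$.

\smallskip

\noindent{\em Step 1: a barrier.} Let $y\in B(x,s)$. On a minimizing geodesic from $K$ to $y$, take the point $z$ with $r(z)=r(y)-L/2$. Since $z$ is an interior point of this geodesic, $d_z:=\operatorname{dist}(z,\cdot)$ is smooth near $y$. Also $r\leq r(z)+d_z$, with equality at $y$. The second variation formula, applied to linear multiples of parallel fields, gives
$$
\Delta d_z(y)\leq\frac{2(n-1)}L+(n-1)\int_{r(y)-L/2}^{r(y)}k\leq\frac{3(n-1)}L=:A .
$$
Thus $\Delta r\leq A$ on $B(x,s)$ in the barrier sense.

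Let $\bar k:=(n-1)k+L^{-2}$, so that $\int_{R-s}^{R+s}\bar k\leq n/L$. Define $\phi\in C^2([R-s,R+s])$ by
$$
\phi(R-s)=1,\qquad\phi'(t)=4n\int_t^{R+s}e^{A(\sigma-t)}\,\bar k(\sigma)\,d\sigma .
$$
Then $\phi'\geq0$ and $\phi''+A\phi'=-4n\bar k$. Since $2As\leq3/16$,
$$
1\leq\phi\leq1+8n^2e^{2As}\,\frac sL\leq2 .
$$
Therefore $W:=\phi(r)$ satisfies $1\leq W\leq2$ and $\Delta W\leq-4n\bar k(r)$ on $B(x,s)$, in the barrier sense.

\smallskip

\noindent{\em Step 2: the conformal factor.} Choose $P\in C^\infty(M)$ with $(n-1)k(r)\leq P\leq\bar k(r)$, and a smooth domain $\Omega$ with $B(x,3s/4)\subset\Omega\Subset B(x,s)$. Starting from $w_0=1$, solve successively
$$
-\Delta w_{j+1}=2nPw_j\quad\text{in }\Omega,\qquad w_{j+1}=1\quad\text{on }\partial\Omega .
$$
Calabi's maximum principle \cite{cal} and induction give $1\leq w_j\leq w_{j+1}\leq W$. The limit $w$ is a smooth solution of $\Delta w+2nPw=0$ in $\Omega$, with $1\leq w\leq2$. Multiplying $(2n)^{-1}\log w$ by a cut-off function, we obtain $f\in C_c^\infty(M)$ such that $1\leq e^{2f}\leq2$ on $M$ and
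\begin{equation}\label{eq-f}
-\Delta f=P+2n|\nabla f|^2\qquad\text{on }B(x,s/2).
\end{equation}

\smallskip

\noindent{\em Step 3: a warped product.} For $\varepsilon>0$, consider on $\widehat M:=M\times\Sph^n$ the complete metric
$$
\widehat g:=e^{2f}g+\varepsilon^2e^{-\frac{2(n-2)}nf}g_{\Sph^n}.
$$
Its volume element is $\varepsilon^ne^{2f}\,dV\,dV_{\Sph^n}$. Let $\widetilde g:=e^{2f}g$ and $\Phi:=(n-2)f$. The formulas for warped products and conformal changes show that the mixed Ricci curvature of $\widehat g$ vanishes, and that its horizontal part is
$$
\widetilde\ricc+\widetilde\nabla^2\Phi-\frac1n\,d\Phi\otimes d\Phi
=\ricc-(\Delta f)\,g-\left(n-2+\frac{(n-2)^2}n\right)df\otimes df .
$$
By \eqref{eq-f} and $\ricc\geq-Pg$, this tensor is non-negative on $B(x,s/2)$. The Ricci curvature of a unit vertical vector is at least $(n-1)\varepsilon^{-2}$ minus a constant independent of $\varepsilon$. Hence we can fix $\varepsilon\leq\lambda(x)/\pi$ so small that $\widehat g$ has non-negative Ricci curvature on $B(x,s/2)\times\Sph^n$.

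Let $\widehat B(\sigma)$ be the $\widehat g$-ball of radius $\sigma$ about a point above $x$. Then
$$
\widehat B(\sigma)\subset B(x,\sigma)\times\Sph^n\quad(\sigma>0),\qquad
B(x,\sigma)\times\Sph^n\subset\widehat B(3\sigma)\quad(\sigma\geq\lambda(x)).
$$
Since $30c_{2n}\lambda(x)\leq s/2$, Lemma \ref{lem-cl} applies to $\widehat B(30\lambda(x))$ with $d=2n$ and $\kappa=0$. Comparing this ball with $\widehat B(\lambda(x)/4)$ gives \eqref{eq-D}. Applying the Sobolev inequality to functions that are constant on the fibres gives \eqref{eq-S} with $N=2n$. In both inequalities the powers of $\varepsilon$ cancel, so $C_0$ depends only on $n$.
\end{proof}

\subsection{Local flux estimate}

\begin{lemma}\label{lem-loc}
Let $\lambda$ be an admissible scale and let $u\geq0$ be a subsolution for an operator of type $q$. Then, for every $x\notin E$,
$$
\left(\frac1{\lambda(x)}\int_{2B_x}|\nabla u|^{q-1}\,dV\right)^{\alpha}\leq\frac{C}{\lambda(x)\rho_\lambda(x)}\int_{4B_x}u^p\,dV .
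$$
\end{lemma}

\begin{proof}
Write $B=B_x$, $\lambda=\lambda(x)$ and $V=V(x)$. Let $\zeta$ be a Lipschitz cut-off function and $\beta\geq q$. Testing with $\zeta^qu^{\beta-q+1}$, truncated in the usual way at large values of $u$, and using \eqref{eq-A}, we get
\begin{equation}\label{eq-cac}
\int_M\zeta^q\,|\nabla u^{\beta/q}|^q\,dV\leq C\beta^q\int_M|\nabla\zeta|^q\,u^\beta\,dV .
\end{equation}
Apply \eqref{eq-S} to $v=\zeta^qu^\beta$ and use Young's inequality and \eqref{eq-cac}. Moser's iteration over the exponents $\beta=q\,(N/(N-1))^j$, as in \cite{ser}, then yields
$$
\sup_{\sigma B}u^q\leq\frac{C}{(\sigma'-\sigma)^{qN}\,V}\int_{\sigma'B}u^q\,dV,\qquad3\leq\sigma<\sigma'\leq4 .
$$
Here and below, suprema are essential suprema. We lower the exponent as in \cite{ls}. Put $S(\sigma):=\sup_{\sigma B}u^p$, which is finite for $\sigma\leq7/2$. Since $u^q\leq S(\sigma')^{(q-p)/p}u^p$ on $\sigma'B$, Young's inequality gives
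$$
S(\sigma)\leq\frac12S(\sigma')+\frac{C}{(\sigma'-\sigma)^{qN}\,V}\int_{4B}u^p\,dV,\qquad3\leq\sigma<\sigma'\leq\frac72 .
$$
Iterating along radii that converge geometrically to $7/2$, with ratio close to $1$, we obtain
\begin{equation}\label{eq-mv}
\sup_{3B}u^p\leq\frac CV\int_{4B}u^p\,dV .
\end{equation}
Finally, H\"older's inequality, \eqref{eq-cac} with $\beta=q$, and \eqref{eq-D} give
$$
\frac1\lambda\int_{2B}|\nabla u|^{q-1}\,dV\leq C\lambda^{-q}\,V\sup_{3B}u^{q-1}.
$$
Raise this to the power $\alpha$ and use \eqref{eq-mv}. Since $\lambda\rho_\lambda=\lambda^{q\alpha}V^{1-\alpha}$, the lemma follows.
\end{proof}

\section{Flux and volume estimates}\label{sec-est}

\subsection{Flux across level sets}

\begin{lemma}\label{lem-flux}
Let $u\geq0$ be a non-constant subsolution. There are a ball $D$ and a number $F>0$ such that
$$
\int_M|\nabla u|^{q-1}|\nabla\chi|\,dV\geq F
$$
for every compactly supported Lipschitz function $\chi\geq0$ that equals $1$ on $D$.
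\end{lemma}

\begin{proof}
Testing with $\chi u/(1+u)$ and using \eqref{eq-A}, we find
$$
\Lambda^{-1}\int_M\chi\,\frac{|\nabla u|^q}{(1+u)^2}\,dV\leq\Lambda\int_M|\nabla u|^{q-1}|\nabla\chi|\,dV .
$$
It suffices to choose a ball $D$ on which $\nabla u$ does not vanish almost everywhere.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop-main}
Let $\lambda$ be an admissible scale. Suppose that there is a proper, locally Lipschitz function $\tau:M\to[0,\infty)$ with $|\nabla\tau|\leq C\rho_\lambda$ almost everywhere. Then $M$ has the property $\LL$.
\end{proposition}

\begin{proof}
Choose points $x_i$ such that the balls $\frac14B_{x_i}$ form a maximal disjoint family. Write $B_i=B_{x_i}$, $\lambda_i=\lambda(x_i)$ and $\rho_i=\rho_\lambda(x_i)$.

If $\frac14B_y$ meets $\frac14B_i$, the Lipschitz bound on $\lambda$ gives $y\in B_i$. Hence the balls $B_i$ cover $M$. If $y\in4B_i$, then $|\lambda(y)-\lambda_i|\leq\lambda_i/25$, and so
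\begin{equation}\label{eq-incl}
\tfrac14B_i\subset5B_y\subset10B_i .
\end{equation}
It follows that the family $\{4B_i\}$ is locally finite. By \eqref{eq-incl} and \eqref{eq-D}, each point belongs to at most $C_0$ of the balls $4B_i$ with $x_i\notin E$. For these indices we also get $V\leq C_0V(x_i)$ on $B_i$. Since $\alpha\leq1$, this implies $\rho_\lambda\leq C\rho_i$ on $B_i$. Therefore $\tau(B_i)$ is an interval of length
\begin{equation}\label{eq-len}
|\tau(B_i)|\leq C\lambda_i\rho_i\qquad(x_i\notin E).
\end{equation}

Let $u\geq0$ be a non-constant subsolution, and take $D$ and $F$ from Lemma \ref{lem-flux}. Only finitely many indices satisfy $x_i\in E$ or $2B_i\cap D\neq\emptyset$. Choose $T_0$ larger than the supremum of $\tau$ on $D$ and on the corresponding balls $B_i$. For $T>T_0$, the set
$$
J_T:=\{i\,:\,T\in\tau(B_i)\}
$$
is finite and contains none of those indices.

Let $0\leq\zeta_i\leq1$ be equal to $1$ on $B_i$ and to $0$ outside $2B_i$, with $|\nabla\zeta_i|\leq1/\lambda_i$. Define
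$$
\chi:=\Big(1-\max_{i\in J_T}\zeta_i\Big)\mathbf 1_{\{\tau<T\}} .
$$
This function vanishes in a neighbourhood of $\{\tau=T\}$. Hence it is Lipschitz, and it has compact support and equals $1$ on $D$. By Lemma \ref{lem-flux},
$$
F\leq\sum_{i\in J_T}\frac1{\lambda_i}\int_{2B_i}|\nabla u|^{q-1}\,dV .
$$
Since $(\sum a_i)^\alpha\leq\sum a_i^\alpha$ for $a_i\geq0$, Lemma \ref{lem-loc} yields
$$
F^\alpha\leq C\sum_{x_i\notin E}\frac{\mathbf 1_{\tau(B_i)}(T)}{\lambda_i\rho_i}\int_{4B_i}u^p\,dV\qquad\text{for every }T>T_0 .
$$
We integrate over $T\in(T_0,T_1)$ and use \eqref{eq-len} and the bounded overlap of the balls $4B_i$. This gives
$$
(T_1-T_0)\,F^\alpha\leq C\sum_{x_i\notin E}\int_{4B_i}u^p\,dV\leq C\int_Mu^p\,dV .
$$
Since $T_1$ is arbitrary, $u\notin L^p(M)$.
\end{proof}

\subsection{Auxiliary one-dimensional estimates}

\begin{lemma}\label{lem-ode}
Let $\nu>0$.
\begin{itemize}
\item[(i)] If $\int_1^\infty\ell_k^{q-1}\,dt<\infty$, then $\int_0^\infty H_\nu^{q-1}\,dt<\infty$.
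\item[(ii)] If $k$ is non-increasing, then $H_\nu(t)\leq C(\nu)\,\ell_k(t)$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\ell_k$ is Lipschitz, the assumption implies $\ell_k(t)\to0$ as $t\to\infty$. Fix $t_0\geq1$ such that $\ell_k(t)<t/2$ for $t\geq t_0$. Given $t_j$, the intermediate value theorem provides $s_j>t_j$ with $s_j-2\ell_k(s_j)=t_j$. Put
$$
t_{j+1}:=s_j+\ell_k(s_j),\qquad d_j:=t_{j+1}-t_j=3\ell_k(s_j).
$$
By \eqref{eq-tay} and \eqref{eq-eq}, $\psi(t_j)\geq2\psi(t_{j+1})$. In particular $t_j\to\infty$. The Lipschitz bound gives $\int_{t_j}^{t_{j+1}}\ell_k^{q-1}\geq c\,d_j^q$, so $\sum_jd_j^q<\infty$.

Set $d_{-1}:=t_0$. For $t\in[t_j,t_{j+1}]$ we have
$$
H_\nu(t)\leq e_j:=\sum_{i=-1}^j2^{-\nu(j-i-1)}d_i .
$$
Young's convolution inequality gives $\sum_je_j^q<\infty$. Since $d_j\leq e_j$, we conclude that
$$
\int_{t_0}^\infty H_\nu^{q-1}\,dt\leq\sum_jd_j\,e_j^{q-1}\leq\sum_je_j^q<\infty .
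$$

(ii) Let $L:=\ell_k(t)$. If $L=t/2$, then $H_\nu(t)\leq2L$. Otherwise \eqref{eq-eq} and monotonicity give $k\geq1/(2L^2)$ on $[0,t-L]$. By \eqref{eq-tay},
$$
\psi(a)\geq\tfrac54\,\psi(a+L)\qquad\text{for }0\leq a\leq t-2L .
$$
Hence $\psi(s)\geq(5/4)^{j-1}\psi(t)$ whenever $j\geq1$ and $0\leq s\leq t-jL$. Summing a geometric series proves the claim.
\end{proof}

\subsection{Volume of remote balls}

We now show that, at the scale $\lambda$, no ball is much smaller than the corresponding piece of the model cusp. Volume comparison centred at a distant point is the method of \cite{cgt}.

\begin{proposition}\label{prop-vol}
Assume \eqref{eq-R} with $k$ non-increasing, and let $\lambda$ be the scale of Lemma \ref{lem-adm}. Then, whenever $r(x)\geq2r_0+4$,
$$
V(x)\geq c\,\ell_k(r(x))\,\psi(r(x))^{n-1}.
$$
\end{proposition}

\begin{proof}
Put $R:=r(x)$ and $\lambda:=\lambda(x)$, so that $\lambda\leq R-r_0-2$. At distance $s\leq R-r_0$ from $x$ we have $r\geq R-s\geq r_0$. By monotonicity, $\ricc\geq-(n-1)k(R-s)$ there. The solution of $y''(s)=k(R-s)y(s)$ with $y(0)=0$ and $y'(0)=1$ is
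$$
y(s)=\psi(R)\,\psi(R-s)\int_{R-s}^R\psi(t)^{-2}\,dt .
$$
It is increasing and satisfies $y(s)\geq s$. Since $\psi\leq1$, Lemma \ref{lem-ode}(ii) gives
\begin{equation}\label{eq-y}
y(R-r_0)\leq\frac{H_2(R)}{\psi(R)}\leq\frac{C\,\ell_k(R)}{\psi(R)} .
\end{equation}

Let $J(s,\omega)$ be the volume density in polar coordinates centred at $x$, extended by zero beyond the cut locus. By Bishop's comparison theorem, $J(s,\omega)\,y(s)^{1-n}$ is non-increasing for $s\in(0,R-r_0)$. Set
$$
\Theta:=y(\lambda)^{1-n}\int_{\Sph^{n-1}}J(\lambda,\omega)\,d\omega .
$$
Then
$$
V(x)\geq\Theta\int_0^\lambda y^{n-1}\,ds\geq\frac{\Theta\lambda^n}n .
$$
On a minimizing geodesic from $K$ to $x$, take the point $z$ with $r(z)=r_0+1$. The ball $B(z,1)$ lies in the annulus $\{R-r_0-2<\operatorname{dist}(x,\cdot)<R-r_0\}$. Hence
$$
\vol(B(z,1))\leq2\,\Theta\,y(R-r_0)^{n-1}.
$$
The left-hand side is bounded below independently of $x$, because $z$ lies in the compact set $\{r=r_0+1\}$. Combining the last two inequalities with \eqref{eq-y} and $\lambda=\theta\ell_k(R)$ gives the result.
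\end{proof}

\section{Proof of the Liouville theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{teo1}{\rm(i)}]
Let $\lambda$ be the admissible scale of Lemma \ref{lem-adm}. Set $r_1:=2r_0+4$ and
$$
\varrho(t):=\ell_k(t)^p\,\psi(t)^{(n-1)(1-\alpha)},\qquad\tau(x):=\int_{r_1}^{\max\{r(x),r_1\}}\varrho(t)\,dt .
$$
By Proposition \ref{prop-main}, it is enough to verify that
\begin{equation}\label{eq-goal}
\varrho(r)\leq C\rho_\lambda\quad\text{on }\{r\geq r_1\},\qquad\int_{r_1}^\infty\varrho\,dt=\infty .
\end{equation}

\noindent{\bf Case 1:} {\em $p=q-1$.} Here $\alpha=1$, so $\varrho=\ell_k^{q-1}$ and $\rho_\lambda=\lambda^{q-1}$. The first condition in \eqref{eq-goal} is immediate. The second follows from $\cI=\infty$, \eqref{eq-I} and Lemma \ref{lem-ode}(i). Note that this argument proves the implication
\begin{equation}\label{eq-impl}
\int_1^\infty\ell_k^{q-1}\,dt=\infty\ \text{ and \eqref{eq-R}}\quad\Longrightarrow\quad\left(\mathcal L_{q-1,q}\right).
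\end{equation}

\noindent{\bf Case 2:} {\em $p<q-1$.} Suppose first that $k$ is non-decreasing and not identically zero. Then \eqref{eq-tay} shows that $\psi$ decays exponentially. Since $H_\mu(t)\leq t$ and $\alpha<1$, formula \eqref{eq-I} gives $\cI<\infty$, contrary to the assumption.

Hence $k$ is non-increasing. By Proposition \ref{prop-vol}, on $\{r\geq r_1\}$ we have
$$
\rho_\lambda=\lambda^{q\alpha-1}V^{1-\alpha}\geq c\,\ell_k(r)^{(q-1)\alpha}\,\psi(r)^{(n-1)(1-\alpha)}=c\,\varrho(r).
$$
By Lemma \ref{lem-ode}(ii), the integrand in \eqref{eq-I} is at most $C\varrho$. Thus $\cI=\infty$ gives the second condition in \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $\lambda:=\ell/(100c_n)$. On $B(x,\ell(x)/2)$ we have $\ell\geq\ell(x)/2$, and so $\ricc\geq-4\kappa\,\ell(x)^{-2}$. Lemma \ref{lem-cl}, applied to $10B_x$, shows that $\lambda$ is admissible with $N=n$. The Bishop--Gromov inequality gives $\vol(B(x,\ell(x)/2))\leq CV(x)$, whence $\rho\leq C\rho_\lambda$.

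Let $\tau$ be the distance from a fixed point in the continuous metric $\rho^2g$. It is locally Lipschitz, with $|\nabla\tau|\leq\rho$. It is proper, by completeness and the Hopf--Rinow theorem for length spaces. Proposition \ref{prop-main} now applies.
\end{proof}

\section{Model manifolds and explicit thresholds}\label{sec-ex}

Consider a metric $dt^2+\varphi(t)^2g_{\Sph^{n-1}}$. Its Ricci curvatures in the radial and tangential directions are
\begin{equation}\label{eq-ric}
-(n-1)\frac{\varphi''}\varphi\qquad\text{and}\qquad-\frac{\varphi''}\varphi+(n-2)\frac{1-(\varphi')^2}{\varphi^2}.
\end{equation}
On functions $u=u(t)$, the $q$-Laplacian is
\begin{equation}\label{eq-rad}
\Delta_qu=\varphi^{1-n}\big(\varphi^{n-1}|u'|^{q-2}u'\big)' .
\end{equation}

\subsection{Optimality on rotationally symmetric manifolds}

\begin{proof}[Proof of Theorem \ref{teo1}{\rm(ii)} and {\rm(iii)}]
The function $\psi$ is only of class $C^2$, so we first replace it by a smooth one. The function $\varphi_0:=(2-e^{-t})\psi$ is comparable to $\psi$. Its derivative is bounded, because $\psi$ is convex and non-increasing. Moreover,
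$$
\varphi_0''-k\varphi_0=e^{-t}(2\psi'-\psi)<0 .
$$
Approximate $\varphi_0$ in the fine $C^2$ topology and multiply by a small constant. This gives a smooth function $\varphi$ on $[0,\infty)$ with
$$
c\,\psi\leq\varphi\leq C\psi,\qquad|\varphi'|\leq1,\qquad\varphi''\leq k\varphi .
$$
By \eqref{eq-ric}, the metric defined by $\varphi$ satisfies $\ricc\geq-(n-1)k(t)$.

For the first example, let $\varphi_1$ be smooth and positive on $(0,\infty)$, equal to $t$ near $0$ and to $\varphi$ on $[1,\infty)$. It defines a complete metric on $\RR^n$, in which $t$ is the distance from the origin. Hence \eqref{eq-R} holds with $K$ the origin. Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and put
$$
u(t):=\int_0^t\eta\,\varphi_1^{-\mu}\,ds .
$$
Then $\varphi_1^{n-1}(u')^{q-1}=\eta^{q-1}$ is non-decreasing, so $u$ is $q$-subharmonic by \eqref{eq-rad}. It is non-negative and non-constant, and $\int u^p\,dV\leq C\,\cI$.

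For the second example, let $\varphi_2$ be smooth, positive and even on $\RR$, equal to $\varphi(|t|)$ for $|t|\geq1$. It defines a complete metric on $\RR\times\Sph^{n-1}$, which satisfies \eqref{eq-R} with $K=\{0\}\times\Sph^{n-1}$. The function $u(t):=\int_0^t\varphi_2^{-\mu}\,ds$ is non-constant and $q$-harmonic, and $\int|u|^p\,dV\leq C\,\cI$. This proves (ii).

Now let $p=q-1$. If $\int_1^\infty\ell_k^{q-1}\,dt<\infty$, then $\cI<\infty$ by Lemma \ref{lem-ode}(i) and \eqref{eq-I}. Conversely, if $\cI<\infty$, the examples above and \eqref{eq-impl} show that $\int_1^\infty\ell_k^{q-1}\,dt<\infty$. This proves (iii).
\end{proof}

\subsection{Explicit curvature bounds}

We treat general $q$ in (a) and (b), which also proves the formulas in Remark \ref{rem-q}.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) We may assume $\delta\geq0$. Write $\delta=(n-1)b(b+1)$ with $b\geq0$, and put $m:=(n-1)b$. Then $\delta=m+m^2/(n-1)$, which is increasing in $m$.

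Take the non-increasing function $k(t):=b(b+1)\min\{1,t^{-2}\}$. For $t\geq1$ we have $\psi(t)=c\,t^{-b}$, and $H_\mu(t)$ is comparable to $t$. The integrand in \eqref{eq-I} is therefore comparable to $t^{\,p-m(1-\alpha)}$. Hence $\cI=\infty$ if and only if
$$
m\leq\frac{1+p}{1-\alpha}=\frac{(1+p)(q-1)}{q-1-p}.
$$
For $q=2$ this is the condition $\delta\leq\delta(n,p)$, and Theorem \ref{teo1} gives both assertions. The function $\delta(n,p)$ is increasing in $p$ and tends to $n/(n-1)$ as $p\to0$. So the conclusion holds for all $p\in(0,1)$ exactly when $\delta\leq n/(n-1)$.

(b) If $k\equiv0$, both $\int_1^\infty\ell_k^{q-1}\,dt$ and $\int_0^\infty(1+k)^{-(q-1)/2}\,dt$ diverge. Otherwise $k\geq c>0$ for large $t$. For such $t$, monotonicity and \eqref{eq-ell} give
$$
\min\left\{1,\big(2k(t+1)\big)^{-1/2}\right\}\leq\ell_k(t)\leq k(t)^{-1/2}.
$$
The two integrals therefore converge or diverge together, and Theorem \ref{teo1} applies.

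(c) There are $A\geq1$ and arbitrarily large $T$ with $\int_0^Tk\leq AT^3$. For such a $T$, put
$$
s:=\frac1{4\sqrt A\,T},\qquad Z:=\{t\in[T/4,T/2]\,:\,\ell_k(t)<s\}.
$$
If $T$ is large, every $t\in Z$ satisfies $s\int_{t-s}^{t+s}k>1$. Integrating over $Z$ gives
$$
|Z|\leq2s^2\int_0^Tk\leq\frac T8 .
$$
Hence $\int_{T/4}^{T/2}\ell_k\,dt\geq sT/8=1/(32\sqrt A)$ for arbitrarily large $T$. It follows that $\int_1^\infty\ell_k\,dt=\infty$, and \eqref{eq-impl} with $q=2$ concludes the proof.
\end{proof}

\end{document}
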